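\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}{Definition}[section]

\newcommand{\eps}{\epsilon}
\newcommand{\hd}{\hat d}
\newcommand{\hr}{\hat\rho}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\med}{\operatorname{med}}

\title{Optimal phylogenetic forests from distorted tree metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a binary tree on $n$ leaves whose edges have length at least $f$. Suppose that the distances between leaves are known to within $\eps$ when they are at most $M$, and may be missing otherwise. Mossel showed how to recover from such data a forest of disjoint subtrees of $T$, together with its edge lengths. We ask how few trees this forest can have.

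For $\eps\le f/4$ we give a polynomial time algorithm that is optimal tree by tree. It returns no more trees than the best forest determined by the \emph{exact} distances up to $M-8\eps$. No upper bound on the edge lengths is assumed. The constant $1/4$ is best possible, and a loss of order $\eps$ in $M$ is necessary.

In the whole range $\eps<f/2$, and for edges of length at most $g$, a second algorithm returns at most $\max\{1,8n\,2^{-\lfloor (M-6\eps)/2g\rfloor}\}$ trees. This is optimal up to a constant factor, and the exponent is twice that of the algorithm of Daskalakis, Mossel and Roch. The same exponent holds with no lower bound on the edge lengths, if short edges may be contracted and short overlaps are allowed.
\end{abstract}

\section{Introduction}

Distance methods in phylogeny estimate the path metric of an evolutionary tree from sequences at its leaves, and build a tree from the estimates; see \cite{SS} for background. The number of characters needed to estimate a distance grows exponentially with that distance. Sequences of a given length therefore supply reliable distances only up to some radius $M$.

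Erd\H{o}s, Steel, Sz\'ekely and Warnow \cite{ESSW} proved that a radius of order $\log n$ suffices to recover a tree on $n$ leaves whose edge lengths lie in a fixed interval $[f,g]$. Other algorithms for the whole tree appear in \cite{HNW,KZZ,GMS}. For smaller $M$ the deep part of the tree is out of reach. Mossel \cite{Mo} proposed to recover instead a forest of disjoint subtrees, with approximate edge lengths, and to measure success by the number $\alpha$ of trees. When the error $\eps$ is less than $f/2$, he obtained $\alpha\le 1+n2^{-\Omega(M/g)}$.

The constant in this exponent requires a comment. Theorem 2.1 of \cite{Mo} (we refer throughout to the arXiv version) states the bound
\begin{equation}\label{eq:mossel}
\alpha\le 1+\frac{60n}{\sqrt2}\,2^{-(M-\eps)/2g}.
\end{equation}
Its proof glues balls of radius about $M/6$, while the final count treats all pairs at distance about $M$ as glued. On the balanced tree with all edges of length $g$, that algorithm returns about $n2^{-M/12g}$ trees. The lower bound given by the same tree is of order $n2^{-M/2g}$ \cite[Appendix B]{Mo}.

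Daskalakis, Hill, Jaffe, Mihaescu, Mossel and Rao \cite{DHJ} removed the need to know $f$ and $g$. Daskalakis, Mossel and Roch \cite{DMR} removed both bounds from the hypotheses, by contracting short edges and letting trees overlap in short edges. Their trees are supported on the components of the graph that joins leaves at distance below about $M/2$. On the balanced tree this gives about $n2^{-M/4g}$ trees. Methods that estimate ancestral sequences, such as \cite{MHR}, can go deeper when mutation rates are low, but they use more than a distorted metric.

Two questions remain. Can the exponent $M/2g$ be attained? More ambitiously, can one find for \emph{each} tree the smallest forest that its short distances determine? We answer both. The exponent is attained for all $\eps<f/2$, with a bound smaller than (\ref{eq:mossel}). The smallest forest can be found in polynomial time, and noise of size $\eps\le f/4$ costs only $8\eps$ in the radius. For $\eps>f/4$ no such guarantee is possible, even up to a constant factor. We know of no earlier comparison with the best forest for the given tree.

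Several of our tools are borrowed. Chordal threshold graphs, and the merging of subtrees along an elimination ordering, come from the disk-covering method \cite{HNW}. The picture of a forest folding onto a tree is that of Stallings \cite{St}. Short quartets and their dyadic closure come from \cite{ESSW}. Forests are grown by greedy merging in \cite{DHJ,MHR}, and the idea of projecting leaves onto a path and then extending a split comes from \cite{DMR}. The question of which sets of exact distances determine a whole tree is studied in \cite{DHS,GHMS}.

The paper proceeds as follows.
\begin{itemize}
\item Section \ref{sec:def} contains the definitions and statements.
\item Section \ref{sec:coh} uses a linear program to extract from the noisy data a graph that behaves like an exact threshold graph.
\item Section \ref{sec:unf} builds from this graph a forest $U$ that folds onto $T$. Different edges of $U$ may cover the same edge of $T$, and the data need not reveal when this happens.
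\item Section \ref{sec:opt} shows that a lightest optimal subforest of $U$ has no such hidden overlaps. This proves the main theorem.
\item Section \ref{sec:dense} proves the bound for $\eps<f/2$ by a separate argument.
\item The appendices contain the lower bounds and the variant for short edges.
\end{itemize}

\section{Definitions and main results}\label{sec:def}

Throughout, $T$ is a binary tree with leaf set $L$, $|L|=n\ge3$, positive edge lengths and path metric $d$. We regard edges as intervals. We write $[x,y]$ for the path between two points. For $X\subseteq L$, the \emph{hull} $[X]$ is the union of the paths between members of $X$. Suppressing its vertices of degree two gives the tree $T|X$. The \emph{median} $\med(a,b,c)$ is the common point of $[a,b]$, $[a,c]$ and $[b,c]$. For four distinct leaves, the \emph{quartet} $aa'|bb'$ holds if $[a,a']$ and $[b,b']$ are disjoint. If these paths are at distance $t$, then
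\begin{equation}\label{eq:four}
d(a,b)+d(a',b')=d(a,b')+d(a',b)=d(a,a')+d(b,b')+2t.
\end{equation}

\begin{Definition}[\cite{Mo}]
A symmetric function $\hd:L\times L\to[0,\infty]$ is an \emph{$(\eps,M)$ distortion} of $d$ if $\hd(a,b)$ is finite whenever $d(a,b)\le M$, and $|\hd(a,b)-d(a,b)|<\eps$ whenever $\hd(a,b)$ is finite.
\end{Definition}

We take $\hd(a,a)=0$. Our algorithms receive only $\hd$, $\eps$ and $M$, with finite values given as rational numbers.

\begin{Definition}
A \emph{forest of $T$} is a family $T|L_1,\dots,T|L_\alpha$, where the blocks $L_\beta$ partition $L$ and have pairwise disjoint hulls. In a \emph{measured forest}, the edges of these trees may be subdivided at vertices of $T$, and each resulting segment carries an estimate of its length with error less than $2\eps$.
\end{Definition}

The tree $T$ is obtained from any such forest by adding $\alpha-1$ edges \cite[Lemma 3.5]{Mo}. If the hulls of two disjoint sets of leaves meet, then they share an edge. Indeed, they share an inner vertex, and each contains at least two of its three edges.

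Our benchmark is the best that can be done with no noise and unlimited computation. As in \cite{Mo}, recovering lengths is part of the task.

\begin{Definition}
An \emph{$R$-twin} of $T$ is a binary tree on $L$, with positive edge lengths, whose metric $d'$ satisfies $d'(a,b)=d(a,b)$ for all leaves $a,b$ for which either number is at most $R$. A partition of $L$ is \emph{$R$-determined} if in every $R$-twin the blocks have disjoint hulls and $d'=d$ within each block. The least number of blocks in an $R$-determined partition is denoted by $\opt(T,R)$.
\end{Definition}

\begin{Theorem}\label{thm:opt}
Suppose that all edges of $T$ have length at least $f$, that $\eps\le f/4$ and that $M>8\eps$. From any $(\eps,M)$ distortion of $d$ one can compute in polynomial time a measured forest of $T$ with
\[
\alpha\le\opt(T,M-8\eps).
\]
If the distances up to $M$ are given exactly, then for any positive edge lengths one can compute in polynomial time an $M$-determined partition with exactly $\opt(T,M)$ blocks, together with its trees and their edge lengths.
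\end{Theorem}

The case of a single tree has a simple description. Its ``if'' part also follows from the theorem on triplet covers in \cite{GHMS}.

\begin{Proposition}\label{prop:one}
We have $\opt(T,R)=1$ if and only if every inner vertex of $T$ is the median of three leaves at pairwise distances at most $R$.
\end{Proposition}

The next theorem covers the full setting of \cite{Mo}.

\begin{Theorem}\label{thm:worst}
Suppose that all edge lengths lie in $[f,g]$, that $\eps<f/2$ and that $M>6\eps$. From any $(\eps,M)$ distortion of $d$ one can compute in polynomial time a forest of $T$ with
\[
\alpha\le\max\bigl\{1,\;8n\,2^{-\lfloor (M-6\eps)/2g\rfloor}\bigr\},
\]
and the length of every edge of every $T|L_\beta$ with error less than $2\eps$.
\end{Theorem}

Since $\eps<g/2$ and $16\cdot2^{5/4}<60/\sqrt2$, this bound implies (\ref{eq:mossel}). The exponent survives when, as in \cite{DMR}, edges may be arbitrarily short.

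\begin{Theorem}\label{thm:short}
Let $T$ have arbitrary positive edge lengths, the largest being $g$, and let $M>16\eps$. From any $(\eps,M)$ distortion of $d$ one can compute in polynomial time a partition $L_1,\dots,L_\alpha$ of $L$ and trees $T_1,\dots,T_\alpha$ such that:
\begin{itemize}
\item $T_\beta$ is obtained from $T|L_\beta$ by contracting some inner edges of length less than $4\eps$;
\item the hulls of two different blocks share no path of length $4\eps$;
\item leaves at distance at most $M/2-8\eps$ lie in the same block;
\item $\alpha\le\max\{1,\,8n\,2^{-\lfloor (M-16\eps)/2g\rfloor}\}$.
\end{itemize}
\end{Theorem}

Finally we show that Theorem \ref{thm:opt} is sharp. Given $\eps$, $M$ and $f$, call a method \emph{correct} if it returns a measured forest of the underlying tree on every $(\eps,M)$ distortion of every binary tree with edges of length at least $f$. We say that \emph{$T$ requires $k$ trees} if there is a distortion of $d$ on which every correct method returns at least $k$ trees.

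\begin{Theorem}\label{thm:lower}
\leavevmode
\begin{enumerate}
\item[(i)] Fix $T$ and $M$, and let $f=4\eps$. For all sufficiently small $\eps$, the tree $T$ requires $\opt(T,M)$ trees. If $M$ is not a distance between leaves, this number equals $\opt(T,M-8\eps)$ for small $\eps$.
\item[(ii)] Let $\eps>f/4$, $M\ge45f$ and $n=4k$. Some tree with edges of length at least $f$ has $\opt(T,2M/3)=1$ and requires $k+1$ trees.
\item[(iii)] Let $0\le\kappa<2$, $M\ge144\eps$ and $f\le M/16$. Some tree with edges of length at least $f$ requires more than $\opt(T,M-\kappa\eps)$ trees.
\end{enumerate}
\end{Theorem}

Thus the best constant in place of $8$ lies between $2$ and $8$; we do not determine it. Nor do we treat the optimum for methods that return topologies only, or that exploit known edge bounds which $T$ nearly attains.

\medskip\noindent{\bf Consequences for mutation models.}
Under the assumptions of \cite[Proposition 2.2]{Mo}, the empirical log-det distances from $k\ge Ce^{2M}\log n$ characters give an $(\eps,M)$ distortion with probability at least $1-1/n$. Here $C$ depends on $\eps$ and on the parameters of the model. All the algorithms above apply to this distortion. In particular, for fixed parameters Theorem \ref{thm:worst} gives
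\[
\alpha\le 1+O\Bigl(n\,\bigl(k^{-1}\log n\bigr)^{(\ln2)/4g}\Bigr).
\]

\section{Coherent graphs}\label{sec:coh}

We begin with a way to compare two medians on a path.

\begin{Lemma}\label{lem:compare}
Let $a\ne b$, $c$ and $c'$ be leaves such that $\hd$ is finite on $ab,ac,bc,ac',bc'$. Let $x=\med(a,b,c)$ and $x'=\med(a,b,c')$. Then
\[
\lambda=\tfrac12\bigl(\hd(a,c')-\hd(b,c')-\hd(a,c)+\hd(b,c)\bigr)
\]
differs from $d(a,x')-d(a,x)$ by less than $2\eps$. If all edges have length at least $4\eps$, then $\lambda$ tells whether $x=x'$ and, if not, their order on $[a,b]$. In that case any five finite distances among four leaves determine their quartet.
\end{Lemma}

\begin{proof}
The first claim follows from $2d(a,x)=d(a,b)+d(a,c)-d(b,c)$ and the same formula for $x'$. For the second, $d(a,x')-d(a,x)$ is either zero or at least $4\eps$ in absolute value. For distinct leaves, the three outcomes correspond to $ab|cc'$, $ac|bc'$ and $ac'|bc$.
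\end{proof}

From here to the end of Section \ref{sec:opt} we assume that all edges have length at least $4\eps$. For a graph $G$ on $L$ we write $ab\in G$ if $a$ and $b$ are adjacent, and we count each leaf as adjacent to itself. A \emph{triangle} consists of three distinct, pairwise adjacent leaves. Let $G_R$ be the graph of pairs with $d(a,b)\le R$.

\begin{Definition}
The graph $G$ is \emph{coherent} if, whenever $ab,a'b'\in G$ and an edge of $T$ separates $\{a,a'\}$ from $\{b,b'\}$, both of the following hold:
\[
\text{\rm(C1)}\quad aa'\in G\ \text{ or }\ bb'\in G;\qquad\qquad
\text{\rm(C2)}\quad ab'\in G\ \text{ or }\ a'b\in G.
\]
\end{Definition}

Both conditions are trivial if $a=a'$ or $b=b'$. By (\ref{eq:four}), every $G_R$ is coherent. A threshold graph of $\hd$ may violate (C2), so we correct the distances before thresholding.

\begin{Lemma}\label{lem:lp}
One can compute in polynomial time a coherent graph $G\supseteq G_{M-8\eps}$ on whose edges $\hd$ is finite.
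\end{Lemma}

\begin{proof}
Take a variable $z(ab)$ for each pair with $\hd(a,b)$ finite, and impose $|z(ab)-\hd(a,b)|\le\eps$. Impose also
\begin{equation}\label{eq:lp}
z(ab)+z(a'b')=z(ab')+z(a'b)
\end{equation}
for every quartet $aa'|bb'$ of $T$ for which $\hd$ is finite on these four pairs and on at least one of $aa'$ and $bb'$. Lemma \ref{lem:compare} lets us list these constraints. The system has the solution $z=d$, so linear programming finds some solution $z$, and $|z-d|<2\eps$. Put $\theta=M-6\eps$, and let $G$ consist of the pairs with $z(ab)\le\theta$. Then $G\supseteq G_{\theta-2\eps}=G_{M-8\eps}$.

Suppose that $ab,a'b'\in G$ and $aa'|bb'$. Then $d(a,b)+d(a',b')<2\theta+4\eps$. By (\ref{eq:four}) with $t\ge4\eps$ we get $d(a,a')+d(b,b')<2\theta-4\eps$, which gives (C1).

If (C2) fails, then $d(a,b')$ and $d(a',b)$ both exceed $\theta-2\eps$. Their sum is less than $2\theta+4\eps$, so both are less than $\theta+6\eps=M$. Together with (C1), this shows that (\ref{eq:lp}) was imposed. Its left side is at most $2\theta$ and its right side exceeds $2\theta$, a contradiction.
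\end{proof}

\begin{Lemma}\label{lem:coh}
Let $G$ be coherent.
\begin{enumerate}
\item[(i)] $G$ is chordal.
\item[(ii)] If $A$ is the set of leaves on one side of an edge of $T$, then the sets $\{b\notin A:ab\in G\}$, $a\in A$, are totally ordered by inclusion.
\item[(iii)] Two triangles with the same median are joined by a sequence of triangles with that median in which consecutive triangles share two leaves.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Take a cycle of length at least four. Some edge of $T$ has at least two vertices of the cycle on each side. Two of the cycle edges that cross it are disjoint. Otherwise all crossing edges would share a vertex, whose removal would disconnect the cycle. By (C1) and (C2), three of the four endpoints form a triangle. So the cycle has a chord.

(ii) This restates (C2).

(iii) In each of the three branches at the median choose, by (ii), a leaf with the largest set of neighbours outside that branch. In any triangle with this median we may replace the leaves, one at a time, by the chosen ones.
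\end{proof}

\section{Super-forests for coherent graphs}\label{sec:unf}

Fix a coherent graph $G$ on whose edges $\hd$ is finite. We glue the hulls of its cliques into a forest $U$. To distinguish $U$ from $T$, we call its vertices \emph{nodes} and its edges \emph{links}. The word ``leaf'' always means a member of $L$, although such a node may have large degree in $U$. We write $d_U$, $U[x,y]$ and $U[X]$ for distances, paths and hulls in $U$. Different components are at distance $\infty$.

\begin{Lemma}\label{lem:U}
There are a metric forest $U$, whose nodes include $L$, and a map $\pi:U\to T$ that fixes $L$ and is isometric on each link, such that:
\begin{enumerate}
\item[(U1)] $d_U(a,b)=d(a,b)$ for all $ab\in G$.
\item[(U2)] Every link lies on $U[a,b]$ for some $ab\in G$.
\item[(U3)] Every node $x\notin L$ is the median in $U$ of a triangle. For each link at $x$, the triangle can be chosen so that its hull in $U$ contains that link.
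\end{enumerate}
\end{Lemma}

\begin{proof}
Any such map $\pi$ is $1$-Lipschitz. It is therefore isometric on $U[a,b]$ whenever $d_U(a,b)=d(a,b)$. Since any two points of $U[X]$ lie on a path between members of $X$, we obtain:
\begin{equation}\label{eq:iso}
\text{if $d_U=d$ on $X\subseteq L$, then $\pi$ maps $U[X]$ isometrically onto $[X]$.}
\end{equation}

A chordal graph has an ordering in which the earlier neighbours of each vertex form a clique \cite{FG}. We add the leaves in such an order, maintaining (U1)--(U3). Let $Q$ be the set of earlier neighbours of $c$. If $Q$ is empty, add $c$ as an isolated node. Otherwise let $p$ be the point of $[Q]$ nearest to $c$. By (\ref{eq:iso}) it has a unique preimage $\tilde p$ in $U[Q]$. Make $\tilde p$ a node if it is not one already, and join it to $c$ by a link that is a copy of $[p,c]$.

This preserves (U1) and (U2). If $|Q|=1$, then $\tilde p\in L$ and (U3) is unaffected. Otherwise $p$ is an inner vertex of $[q,q']$ for some $q,q'\in Q$. The triangle $qq'c$ then verifies (U3) at $\tilde p$ for the new link, and for both halves of the old link if one was subdivided.
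\end{proof}

Suppose that triangles $abc$ and $abc'$ have the same median in $T$. Their medians in $U$ both lie on $U[a,b]$, where $\pi$ is injective, so they coincide. By Lemma \ref{lem:coh}(iii), all triangles with a given median in $T$ have the same median in $U$. Thus $\pi$ is injective on nodes. We identify the nodes with their images, which are the leaves and the medians of triangles. With this identification,
\begin{equation}\label{eq:node}
\text{if $abc$ is a triangle, then the node $\med(a,b,c)$ lies on $U[a,b]$.}
\end{equation}

A \emph{port} is a node together with an edge of $T$ at that node. A link $xy$ \emph{uses} the port at $x$ through which $[x,y]$ leaves $x$. Several links may use the same port. A path in $U$ \emph{folds} at an inner node if its two links there use the same port. A path without folds is mapped isometrically into $T$.

\begin{Lemma}\label{lem:witness}
For every link $xy$ there are a pair $ab\in G$ and leaves $c,c'$, each adjacent to both $a$ and $b$, such that $U[a,b]$ traverses the link from $x$ to $y$, and
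\[
x=\med(a,b,c),\qquad y=\med(a,b,c').
\]
\end{Lemma}

\begin{proof}
Consider the pairs in $G$ whose path in $U$ contains the link. Let $A$ and $B$ be the sets of their endpoints on the sides of $x$ and $y$ respectively. They are nonempty by (U2), and each edge of $[x,y]$ separates them in $T$ by (\ref{eq:iso}). By Lemma \ref{lem:coh}(ii), some $a\in A$ is adjacent to all of $B$.

If $x$ is a leaf, then $A=\{x\}$ and we put $c=a$. Otherwise (U3) gives adjacent leaves $a_1,a_2\in A$, one in each of the two branches of $T$ at $x$ that do not contain $y$. Say that $a$ is in the branch of $a_1$. By Lemma \ref{lem:coh}(ii) for this branch, either $aa_2\in G$, or $a_1$ is adjacent to all of $B$. In the second case replace $a$ by $a_1$. In both cases put $c=a_2$.

Choose $b,c'\in B$ in the same way. As $b$ is adjacent to all of $A$ and $a$ to all of $B$, these four leaves have the required properties.
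\end{proof}

\begin{Lemma}\label{lem:compute}
In polynomial time one can compute the graph $U$, decide which links use a common port, and estimate the length of each link with error less than $2\eps$.
\end{Lemma}

\begin{proof}
Lemmas \ref{lem:compare} and \ref{lem:coh}(iii) let us group the triangles by their medians, which gives the nodes. A step from $abc$ to $abc'$ within a group has $c$ and $c'$ in the same branch. So we also learn, for each triangle, which of its leaves lies behind which port of its median.

For each $ab\in G$ and each two common neighbours $c,c'$ of $a$ and $b$, consider the nodes $x=\med(a,b,c)$ and $x'=\med(a,b,c')$. If they differ, call $xx'$ a candidate. Lemma \ref{lem:compare} gives their order, hence the ports used by $[x,x']$, and an estimate of $d(x,x')$. Keep one estimate for each candidate.

Every link is a candidate by Lemma \ref{lem:witness}. Every candidate satisfies $d_U(x,x')=d(x,x')$ by (\ref{eq:node}). If $xx'$ is not a link, then each link of $U[x,x']$ is shorter than $d(x,x')$ by at least $4\eps$, and so has a strictly smaller estimate. Hence $U$ is the unique minimum spanning forest of the graph of candidates.
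\end{proof}

The next lemma describes all the ways in which two links can overlap in $T$.

\begin{Lemma}\label{lem:overlap}
Suppose that the images of two distinct links share an edge of $T$. Then the links can be named $\ell_1,\ell_2$ so that the following holds. There is a path $P$ in $U$, without folds and not containing $\ell_2$, that starts at an endpoint $p$ of $\ell_2$, leaves $p$ through the same port as $\ell_2$, and has $\ell_1$ as its last link. All inner nodes of $P$ lie in the interior of $\pi(\ell_2)$.

In particular, the path of $U$ whose end links are $\ell_1$ and $\ell_2$ folds exactly once.
\end{Lemma}

\begin{proof}
Let $o$ be the midpoint of the shared edge, and call its two sides left and right. If $ab\in G$ with $a$ on the left and $b$ on the right, then exactly one link $\ell(ab)$ of $U[a,b]$ covers $o$. By (\ref{eq:iso}), two such pairs that lie in a common triangle give the same link.

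Apply Lemma \ref{lem:witness} to $\ell_i$ to obtain $a_i,c_i$ on the left and $b_i,c_i'$ on the right, so that $\ell_i=\ell(a_ib_i)$. By (C1), after exchanging left and right if necessary, $a_1a_2\in G$. By (C2), some $a\in\{a_1,a_2\}$ is adjacent to both $b_1$ and $b_2$. Then $\ell_i=\ell(ab_i)$ for $i=1,2$. Since $\ell_1\neq\ell_2$, it follows that $b_1b_2\notin G$.

Let $x_i\in[a,o]$ be the left endpoint of $\ell_i$. We claim that, after renumbering if necessary, $x_2$ lies on $U[a,b_1]$. This is clear if one of the $x_i$ equals $a$. Otherwise both are inner vertices of $T$. One of $a_i,c_i$ then lies in the branch at $x_i$ that contains neither $a$ nor $o$; call it $s_i$. We have $s_1b_1,s_2b_2\in G$, so by (C2) we may assume that $s_2b_1\in G$. Condition (C1) for $ab_1$ and $s_2b_2$ gives $as_2\in G$. Thus $as_2b_1$ is a triangle with median $x_2$, and (\ref{eq:node}) proves the claim.

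Let $p=x_2$, and let $P$ be the part of $U[a,b_1]$ from $p$ to the right endpoint of $\ell_1$. It has no folds. It does not contain $\ell_2$, since only one of its links covers $o$. Both $P$ and $\ell_2$ leave $p$ towards $o$, and the inner nodes of $P$ lie strictly between $p$ and $o$.
\end{proof}

\section{Optimal forests from distorted metrics}\label{sec:opt}

Call a set $F$ of links \emph{admissible} if no two of them use the same port. We view $F$ as a spanning subgraph of $U$, and let $\alpha(F)$ be the number of its components that contain a leaf. Let $\mu$ be the minimum of $\alpha(F)$ over admissible sets.

Each component of an admissible set is mapped isometrically into $T$, but different components may overlap. A suitable rule for breaking ties prevents this. Number the links in nondecreasing order of estimated length, and give the $i$th link weight $2^i$.

\begin{Lemma}\label{lem:exchange}
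Let $F$ have the least weight among admissible sets with $\alpha(F)=\mu$. Then its components that contain leaves form a measured forest of $T$.
\end{Lemma}

\begin{proof}
Every link of $F$ has a leaf of its component on each side, since otherwise we could delete it. The components in question are therefore the hulls $U[L_\beta]$ of the blocks of a partition, and they are mapped isometrically onto the hulls $[L_\beta]$. We must show that the latter are disjoint.

If they are not, two links of $F$ cover a common edge of $T$. Let $\ell_1,\ell_2,p,P$ be as in Lemma \ref{lem:overlap}. The first link of $P$ is not in $F$, because it shares a port with $\ell_2$. Let $w$ be the first node of $P$ after $p$ that meets a link of $F$. Then $w$ is an inner node of $P$, so it lies in the interior of $\pi(\ell_2)$. No link of $U[p,w]$ belongs to $F$.

Suppose that some $\ell_3\in F$ used the port at $w$ that points towards $p$. Then $\ell_2$ and $\ell_3$ would cover a common edge of $T$. The path with end links $\ell_2$ and $\ell_3$ would fold at both $p$ and $w$, contrary to Lemma \ref{lem:overlap}. So this port is free, and
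\[
F'=(F\setminus\{\ell_2\})\cup\{\text{links of }U[p,w]\}
\]
is admissible.

Deleting $\ell_2$ splits a component into two, each containing a leaf. After the deletion, $p$ and $w$ lie in different components, since $U$ has no cycles. Both of these contain leaves, and adding $U[p,w]$ joins them. Hence $\alpha(F')=\mu$. Each added link is shorter than $\ell_2$ by at least $4\eps$, so it precedes $\ell_2$ in the numbering. Thus $F'$ is lighter than $F$, a contradiction.
\end{proof}

\begin{Lemma}\label{lem:twin}
If $G\supseteq G_R$, then $\mu\le\opt(T,R)$.
\end{Lemma}

\begin{proof}
We approximate $U$ by twins of $T$. Let $\eta>0$ be small. At each port used by links $\ell_0,\dots,\ell_k$, glue the initial segment of $\ell_j$ of length $j\eta$ to the corresponding segment of $\ell_0$, for $1\le j\le k$. We take $\eta$ so small that all these segments are shorter than half of every edge of $T$.

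The result is a forest in which each member of $L$ has degree at most one. The new branch points have degree three. So do the old nodes outside $L$, since by (U3) all three of their ports are used. Glued points have the same image under $\pi$. Hence the new distances between leaves lie between $d$ and $d_U$, and they tend to $d_U$ as $\eta\to0$.

Join the components one at a time by edges of length $1/\eta$, attached at isolated leaves or at interior points of edges. This gives a binary tree on $L$ with a metric $d_\eta$. If $ab\in G$, then $d_\eta(a,b)=d(a,b)$ by (U1). If $ab\notin G$, then $d(a,b)>R$, and $d_\eta(a,b)\ge\min\{d(a,b),1/\eta\}>R$ for small $\eta$. So this tree is an $R$-twin.

Now let $L_1,\dots,L_\alpha$ be $R$-determined. Within each block $d_\eta=d$ for all small $\eta$, and hence $d_U=d$. By (\ref{eq:iso}), $\pi$ maps $U[L_\beta]$ isometrically onto $[L_\beta]$. The hulls $[L_\beta]$ are disjoint, since $T$ is its own twin. Therefore the hulls $U[L_\beta]$ are disjoint, and their links form an admissible set $F$ with $\alpha(F)=\alpha$.
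\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
Compute $G$ by Lemma \ref{lem:lp} and $U$ by Lemma \ref{lem:compute}. The set $F$ of Lemma \ref{lem:exchange} is found by dynamic programming. Root each component of $U$. The state of a partial solution below a node $x$ records which ports of $x$ are used and whether the component of $x$ contains a leaf, so there are at most $16$ states. For each state store the lexicographically least pair consisting of the number of components containing leaves and the weight. Add the children of $x$ one at a time, with or without the connecting link. The weights have $O(n)$ bits, so this takes polynomial time. Lemmas \ref{lem:exchange} and \ref{lem:twin} prove the first statement.

With exact distances take $G=G_M$. All comparisons and lengths are then exact, and no lower bound on the edges is needed. Every $M$-twin gives the same input, and hence the same output. This output is a forest of each twin, with exact lengths, so its partition is $M$-determined. Thus $\opt(T,M)\le\mu$, and Lemma \ref{lem:twin} gives equality.
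\end{proof}

The proof shows that, for fixed $T$, the number $\opt(T,R)$ depends on $R$ only through $G_R$.

\begin{proof}[Proof of Proposition \ref{prop:one}]
Take $G=G_R$, so that $\opt(T,R)=\mu$. If $\mu=1$, then $U[L]$ is isometric to $T$, so every inner vertex is a node and hence the median of a triangle.

Conversely, suppose that all $n-2$ inner vertices are nodes. Each leaf then lies in a triangle, namely any one whose median is its neighbour in $T$. So all $3(n-2)+n=2(2n-3)$ ports are used. A forest on $2n-2$ nodes has at most $2n-3$ links. Hence $U$ is connected and every port is used exactly once, which gives $\mu=1$.
\end{proof}

\section{Dense sets of leaves}\label{sec:dense}

We now drop the assumption that edges have length at least $4\eps$. Five distances no longer determine a quartet, and we use a different construction.

\begin{Definition}
A set $X\subseteq L$ is \emph{$r$-dense} if, for every point $x\in[X]$, each component of $[X]\setminus\{x\}$ contains a leaf within distance $r$ of $x$.
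\end{Definition}

Singletons are $r$-dense. Below, the distance between two sets is the least distance between their points.

\begin{Lemma}\label{lem:union}
Let $X$ and $Y$ be $r$-dense. Suppose that their hulls meet, or that $d(X,[Y])\le r$ and $d(Y,[X])\le r$. Then $X\cup Y$ is $r$-dense.
\end{Lemma}

\begin{proof}
Take a point $x$ and a direction at $x$ in $[X\cup Y]$. If this direction starts along $[X]$ or $[Y]$, use the density of that set. Otherwise the hulls are disjoint and the direction runs along the path joining them, say towards $[Y]$. The corresponding component contains $Y$, and $d(x,Y)\le d(Y,[X])\le r$.
\end{proof}

When the three distances are finite, put
\[
\hr(b;a,a')=\tfrac12\bigl(\hd(a,b)+\hd(a',b)-\hd(a,a')\bigr).
\]
This estimates $d(b,[a,a'])$ with error less than $3\eps/2$.

The merging procedure has parameters $r$ and $\tau$. We take $(r,\tau)=(M/2,0)$ for Theorem \ref{thm:worst}, and $(r,\tau)=(M/2-5\eps,4\eps)$ for Theorem \ref{thm:short}. Start with singletons, and merge two blocks $X,Y$ as long as one of the following holds.
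\begin{enumerate}
\item[(M1)] There are $a,a'\in X$ and $b\in Y$ with $\hr(b;a,a')\le r-3\eps/2$, and the same is true with $X$ and $Y$ exchanged.
\item[(M2)] There are $a\ne a'$ in $X$ and $b\ne b'$ in $Y$ with
\[
\hd(a,b)+\hd(a',b')+\tau\le\hd(a,a')+\hd(b,b')<\infty .
\]
\end{enumerate}

\begin{Lemma}\label{lem:merge}
The final blocks are $r$-dense, and any two of them satisfy
\begin{equation}\label{eq:far}
\max\{d(X,[Y]),\,d(Y,[X])\}>r-3\eps .
\end{equation}
In the setting of Theorem \ref{thm:worst} their hulls are disjoint. In that of Theorem \ref{thm:short} no two hulls share a path of length $4\eps$.
\end{Lemma}

\begin{proof}
If $[a,a']$ and $[b,b']$ are at distance $t>0$, then $2t+\tau>4\eps$ in both settings, and (\ref{eq:four}) shows that the inequality in (M2) fails. So (M2) implies that the hulls meet. Condition (M1) implies $d(X,[Y]),d(Y,[X])\le r$. By Lemma \ref{lem:union}, the blocks remain $r$-dense.

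Suppose that $b\in Y$ is within $r-3\eps$ of its nearest point $p$ in $[X]$. Choose $a,a'\in X$ within $r$ of $p$ and with $p\in[a,a']$, taking $a=a'$ if $X$ is a singleton. The three distances are at most $2r\le M$, and $\hr(b;a,a')\le r-3\eps/2$. So (M1) applies to any two blocks that violate (\ref{eq:far}).

In the first setting, suppose that two hulls share an edge $e$. Choose $a\in X$, $b\in Y$ on one side and $a'\in X$, $b'\in Y$ on the other, all within $r$ of the midpoint of $e$. Their distances are at most $M$, and
\[
d(a,a')+d(b,b')\ge d(a,b)+d(a',b')+2d(e).
\]
As $2d(e)>4\eps$, condition (M2) applies.

In the second setting, suppose that two hulls share a path $[x,y]$ of length $4\eps$. Choose $a\in X$ and $b\in Y$ within $r$ of $x$, in directions away from $y$, and choose $a',b'$ likewise at $y$. Their distances are at most $2r+4\eps\le M$. The displayed inequality holds with $8\eps$ in place of $2d(e)$, so again (M2) applies.
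\end{proof}

To count the blocks we cut $T$ into pieces with few boundary vertices, in the manner of \cite{Fr}.

\begin{Lemma}\label{lem:count}
If all edges have length at most $g$ and $h=\lfloor(r-3\eps)/g\rfloor$, then there are at most $\max\{1,8n2^{-h}\}$ final blocks.
\end{Lemma}

\begin{proof}
We may assume that $h\ge4$. Let $N=2^{h-3}$, and root $T$ at the midpoint of an edge. Working upwards, we declare each vertex open or closed. The \emph{piece} of $v$ is the subtree reached by descending from $v$ and stopping at closed vertices strictly below $v$. Let $X_v$ be the set of members of $L$ in the piece, and $s_v$ the number of closed vertices at which it stops. Close $v$ if
\[
s_v=0\text{ and }|X_v|\ge2N,\qquad\text{or}\qquad s_v=1\text{ and }|X_v|\ge N,\qquad\text{or}\qquad s_v\ge2 .
\]
Leaves are open. Each child contributes at most one to $s_v$, so $s_v\le2$.

We claim that every open $v$ satisfies
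\[
d(v,[X_v])\le g\qquad\text{and}\qquad d(v,X_v)\le(h-3)g .
\]
If $s_v=0$, the piece is a rooted binary tree with fewer than $2^{h-2}$ leaves. It has a leaf at depth at most $h-3$, and $v\in[X_v]$. If $s_v=1$, then $v$ has an open child $v'$ with $s_{v'}=0$ and $|X_{v'}|<2^{h-3}$. This child lies in $[X_v]$ and has a leaf at most $h-4$ levels below it. The claim follows.

By induction, each nonempty $X_v$ lies in a single final block. Only the case of two open children $v_1,v_2$ needs proof. There the claim gives $d(X_{v_1},[X_{v_2}])\le(h-3)g+2g+g=hg$, and symmetrically. By (\ref{eq:far}), the two sets cannot lie in different blocks.

If no vertex is closed, there is therefore one block. Otherwise let $k_i$ count the closed vertices with $s_v=i$. Under ancestry the closed vertices form a nonempty rooted forest in which $k_i$ vertices have $i$ children, so $k_2\le k_0-1$. The sets $X_v$, with $v$ closed or the root, are disjoint and cover $L$. The number of blocks is thus at most
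\[
k_0+k_1+k_2+1\le2k_0+k_1\le n/N. \qedhere
\]
\end{proof}

It remains to reconstruct the tree on each block. Whenever we choose a nearest leaf, ties are broken by a fixed order on $L$.

\begin{Lemma}\label{lem:dense}
Let $X$ be $r$-dense with $2r\le M$, and let all edges be longer than $2\eps$. Then $T|X$ can be computed in polynomial time, and so can its edge lengths, with error less than $2\eps$.
\end{Lemma}

\begin{proof}
Let $\bar d$ be $\hd$ with the infinite values replaced by $M+\eps$. Then $\bar d<d+\eps$ on all pairs. Accept a quartet $aa'|bb'$ on $X$ if
\begin{equation}\label{eq:accept}
\hd(a,a')+\hd(b,b')<\min\{\bar d(a,b)+\bar d(a',b'),\ \bar d(a,b')+\bar d(a',b)\}.
\end{equation}
Accepted quartets are true. For instance, if $ab|a'b'$ held, then (\ref{eq:four}) would give
\[
\bar d(a,b)+\bar d(a',b')<d(a,a')+d(b,b')-2\eps<\hd(a,a')+\hd(b,b').
\]

Let $uv$ be an inner edge of $T|X$. Its \emph{short quartet} consists of the nearest leaves $a,a'$ of $X$ in the two other branches at $u$, and the nearest leaves $b,b'$ in the two other branches at $v$. Write $|a|\le|a'|$ for the distances to $u$ and $|b|\le|b'|$ for those to $v$. All four are at most $r$. For $x\in\{a,a'\}$ and $y\in\{b,b'\}$ we have $\bar d(x,y)\ge|x|+|y|+\eps$. This follows from $d(u,v)>2\eps$ if $\hd(x,y)$ is finite, and from $2r\le M$ otherwise. The left side of (\ref{eq:accept}) is less than $|a|+|a'|+|b|+|b'|+2\eps$. So every short quartet is accepted.

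As in \cite{ESSW}, close the accepted set under the following rules, which are valid for any five distinct leaves:
\[
pq|xy,\ pq|xz\ \Rightarrow\ pq|yz;\qquad\qquad
pq|xy,\ qx|yz\ \Rightarrow\ pq|xz,\ pq|yz,\ px|yz .
\]
We check by induction on $|X|\ge4$ that the short quartets of any binary tree generate all its quartets. Take a cherry $\{a,a'\}$, with $a$ the nearer leaf to their common neighbour. Let $a'a|bb'$ be the short quartet of the adjacent inner edge. The other short quartets are those of $T|(X\setminus\{a'\})$, so they generate all quartets that avoid $a'$. Each further leaf $z$ satisfies $ab|b'z$ or $ab'|bz$, and in both cases the second rule gives $a'a|bz$. The first rule then gives every quartet $a'a|xy$. Finally, the second rule turns each true $ax|yz$ into $a'x|yz$. We thus obtain all quartets of $T|X$, and from them the tree \cite{SS}.

Density also gives $d(u,v)+|a|\le r$ and $d(u,v)+|b|\le r$. So all distances in a short quartet, except possibly $d(a',b')$, are at most $M$. We can therefore find leaves in the four branches around $uv$ with five finite distances, and Lemma \ref{lem:compare} estimates $d(u,v)$. A pendant edge is estimated by $\hr$, using leaves in the two other branches at its inner end; the nearest ones give finite distances. If $|X|=2$ we use $\hd$ itself.
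\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:worst}]
Run the merging procedure with $r=M/2$ and $\tau=0$. The hulls are disjoint by Lemma \ref{lem:merge}, and their number is bounded by Lemma \ref{lem:count}. Lemma \ref{lem:dense} gives the trees and their edge lengths.
\end{proof}

\appendix

\section{Lower bounds}

We prove Theorem \ref{thm:lower}. A measured forest gives each distance within a block with error less than $2n\eps$. Suppose that two trees with edges of length at least $f$, and with metrics $d$ and $d'$, have a common distortion. A correct method must then return a forest of both, and $|d-d'|<4n\eps$ within each block.

\begin{proof}[Proof of (i)]
For each partition with fewer than $\opt(T,M)$ blocks, choose an $M$-twin in which two hulls meet or some distance within a block changes. There are finitely many partitions. Take $\eps$ so small that $T$ and the chosen twins have all edges of length at least $4\eps$, and that the chosen changes exceed $4n\eps$. Replace by $\infty$ all values of $d$ above $M$. The result is a distortion of $T$ and of all these twins, so a correct method returns none of these partitions. The last claim holds because $G_{M-8\eps}=G_M$ for small $\eps$.
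\end{proof}

\begin{proof}[Proof of (ii)]
Take a path on $4k$ vertices with edges of length $f$. Attach to its vertices, in order, the leaves
\[
a_1,c_1,c_1',b_1,\ \dots,\ a_k,c_k,c_k',b_k .
\]
The pendant edges of $a_i,b_i$ have length $f$, and those of $c_i,c_i'$ have length $3M/5$. Suppress the two vertices of degree two, and call the result $T$. Every inner vertex is the median of three leaves at pairwise distances at most $3M/5+3f\le2M/3$. So $\opt(T,2M/3)=1$ by Proposition \ref{prop:one}.

Form $T'$ by detaching each pair $c_i,c_i'$ and reattaching it as a cherry, midway between the two old points of attachment. The stem has length $f$ and the two pendant edges have length $3M/5-f$. In both trees, all distances among the leaves $c_1,c_1',\dots,c_k,c_k'$ exceed $M$; let $\hd$ be infinite on these pairs. Every other distance changes by at most $f/2<2\eps$; let $\hd$ be the average of its two values. Then $\hd$ is a distortion of both trees.

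The sets $Q_i=\{a_i,c_i,c_i',b_i\}$ have different quartets in $T$ and $T'$, so none lies within a block of a common forest. Extend the $\alpha$ disjoint hulls of such a forest to a partition of the vertices of $T$ into $\alpha$ subtrees. Exactly $\alpha-1$ edges join different subtrees, and each of the $k$ disjoint hulls $[Q_i]$ contains one of them. Hence $\alpha\ge k+1$.
\end{proof}

\begin{proof}[Proof of (iii)]
Let $s=M/8$ and $R=M-\kappa\eps$, and choose $R'$ with $M<R'<R+2\eps$. Let $T$ be the quartet $ab|a'b'$ with middle edge $s$, pendant edges $s/2$ at $a,a'$, and pendant edges $R-s/2$ at $b,b'$. Let $T'$ be the quartet $aa'|bb'$ with middle edge $s$, pendant edges $s$ at $a,a'$, and pendant edges $R'-2s$ at $b,b'$. A common distortion is given by
\[
\hd(a,a')=2s,\qquad \hd(a,b)=\hd(a',b')=(R+R')/2,
\]
with infinite values on $ab'$, $a'b$ and $bb'$.

On each of these last three pairs the two metrics differ by more than $s-2\eps\ge16\eps$, so none of them lies within a block. The only partition into at most two blocks that remains is $\{a,b\},\{a',b'\}$, and its hulls meet in $T'$. So $T$ requires three trees.

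This same partition is $R$-determined for $T$. If its hulls met in an $R$-twin, then $d'(a,b')+d'(a',b)\le d'(a,b)+d'(a',b')=2R$. But both distances on the left exceed $R$.
\end{proof}

\section{A variant for short edges}

To prove Theorem \ref{thm:short}, run the merging procedure with $r=M/2-5\eps$ and $\tau=4\eps$. Lemmas \ref{lem:merge} and \ref{lem:count} give the last three assertions. The first follows from the next lemma, since a set of splits of a tree defines a contraction of that tree \cite{SS}.

\begin{Lemma}
Let $X$ be $r$-dense and $M\ge2r+10\eps$. In polynomial time one can compute a set of splits of $T|X$ that includes those of all edges of length at least $4\eps$.
\end{Lemma}

\begin{proof}
We work in $T|X$ and put $s=r+3\eps$, so that $2s+4\eps\le M$. Call three distinct leaves \emph{tight} if their three values of $\hr$ are defined and at most $r+3\eps/2$. Tight leaves are within $s$ of their median. Three leaves within $r$ of their median are tight.

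\emph{The algorithm.} For each pair $a\ne b$ with $\hd(a,b)$ finite, let $C$ be the set of leaves of $X$ with finite $\hd$ to both. For $c\in C$ put $\varphi(c)=\hr(a;b,c)$, which estimates $d(a,\med(a,b,c))$. Note that $\hd(a,b)-\varphi(c)=\hr(b;a,c)$. Consider the partitions $C=A_0\cup B_0$ with $a\in A_0$ and $b\in B_0$ such that:
\begin{enumerate}
\item[(S1)] $\min_{B_0}\varphi-\max_{A_0}\varphi\ge2\eps$;
\item[(S2)] $\min_{B_0}\varphi$ and $\hd(a,b)-\max_{A_0}\varphi$ are at most $r+3\eps/2$;
\item[(S3)] $\hd(a',b)$ and $\hd(a,b')$ are at least $\hd(a,b)-2\eps$ for all $a'\in A_0$ and $b'\in B_0$.
\end{enumerate}
By (S1) there are fewer than $n$ of these, and they are found by sorting. For each, start with $A=A_0$ and repeatedly add to $A$ any leaf of $X\setminus C$ that is tight with two members of $A\cup\{b\}$. Grow $B$ from $B_0$ in the same way, using $B\cup\{a\}$. Output $A|B$ if $A\cup B=X$.

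\emph{Every output is a split.} Among the points $\med(a,b,c)$ on $[a,b]$, let $u$ be the last one with $c\in A_0$ and $v$ the first one with $c\in B_0$. By (S1) and Lemma \ref{lem:compare}, $u$ strictly precedes $v$. By (S2), $d(a,v)$ and $d(u,b)$ are less than $s$. Hence
\begin{equation}\label{eq:inC}
\text{every leaf of $X$ within $s$ of $[u,v]$ belongs to $C$.}
\end{equation}
By density and (\ref{eq:inC}), a vertex strictly between $u$ and $v$ would be $\med(a,b,c)$ for some $c\in C$. So $uv$ is an edge. Call the side of $u$ left and the side of $v$ right. Then $A_0$ is on the left and $B_0$ on the right.

Suppose that $z$ is the first right leaf added to $A$. It is tight with some $a'\in A$ and $a''\in A\cup\{b\}$; let $y$ be the median of these three. If $y$ is on the left, then $d(z,u)\le s$, so $z\in C$, a contradiction. Otherwise $a''=b$ and $d(a',v)\le s$, so $a'\in A_0$. Then (S3) gives
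\[
d(a,z)-d(a',z)=d(a,b)-d(a',b)<4\eps .
\]
Thus $d(a,z)<2s+4\eps\le M$. As $\hd(b,z)$ is finite, again $z\in C$. So $A$ stays on the left, and likewise $B$ stays on the right.

\emph{Every long edge is found.} Let $uv$ have length at least $4\eps$, and let $a,b$ be the nearest leaves on its two sides. By density, $d(a,v),d(u,b)\le r$, and both $u$ and $v$ occur as $\med(a,b,c)$ with $c\in C$. So the partition of $C$ induced by $uv$ satisfies (S1)--(S3).

If $u$ is a leaf, then $A_0$ is already the whole left side. Otherwise, assign to each inner vertex on the left the triple of nearest leaves in its three branches. These triples are tight, and the triple of $u$ lies in $A_0\cup\{b\}$. When we move from a vertex to an inner neighbour farther from $u$, two members of the triple are retained. The third is on the left, so it either belongs to $A_0$ or is added to $A$. Every left leaf belongs to the triple of its neighbour. Hence $A$ is the whole left side, and by symmetry $B$ is the whole right side.
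\end{proof}

\end{document}
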